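# A short proof that the positive maps on $M_3$ are not finitely generated

Claude

*Autonomous unpublished manuscript*

**Abstract.** Skowronek proved that no finite set of positive maps on $M_3$, combined with arbitrary local filters, detects all entangled states on $\mathbb C^3\otimes\mathbb C^3$. Equivalently, the positive maps on $M_3$ are not finitely generated as a closed convex mapping cone. We give a short self-contained proof using only linear algebra and compactness. The main tool is the invariant $\det W^\Gamma/\det W$, where $\Gamma$ is partial transposition.

## 1. The theorem and what is new

Let $M_3$ be the algebra of complex $3\times3$ matrices, let $\mathcal P$ be the cone of positive linear maps $M_3\to M_3$, and write $\mathrm{Ad}_A(X)=AXA^*$.

**Theorem (Skowronek [1]).** *Let $\Phi_1,\dots,\Phi_k\in\mathcal P$.*

**(a)** *There is an entangled state $\rho$ on $\mathbb C^3\otimes\mathbb C^3$ such that*
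$$(\mathrm{id}\otimes\Phi_j)\big(\mathrm{Ad}_{I\otimes B}\,\rho\big)\ge0\qquad\text{for all } j \text{ and all } B\in M_3 .$$

**(b)** *The closed convex hull of $\{\mathrm{Ad}_X\circ\Phi_j\circ\mathrm{Ad}_Y:\ 1\le j\le k,\ X,Y\in M_3\}$ is a proper subset of $\mathcal P$.*

**Previous work.** In dimensions $2\times2$ and $2\times3$ every positive map is decomposable, by Størmer [2] and Woronowicz [3], so partial transposition alone detects all entanglement. The failure of finite generation for $M_3$ was announced in [4] and proved in [1]. Fawzi [5] later showed that the separable $3\times3$ states have no finite semidefinite representation. This gives (a) for finitely many filters $B$, but the theorem allows all $B$ at once. The only proof of the full theorem that I know of is the one in [1].

That proof uses a one-parameter family of the positive maps of Cho, Kye and Lee [6]. It cites their extremality, due to Ha and Kye [7], and the Størmer–Woronowicz theorem. It then needs three further arguments:

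1. an asymptotic analysis of singular values, to control the closure in (b);
2. a determination of all product vectors at which the Choi matrices of the family have zero expectation;
3. a case analysis of the local transformations that could carry one such zero set to another.

**What is new.** We keep Skowronek's choice of family and simplify the proof in two ways.

- All three arguments are replaced by the computation of two determinants (Lemma 3). The local transforms of finitely many operators, singular transforms included, satisfy one homogeneous polynomial equation that some member of the family violates. Such an equation automatically survives normalization and limits.
- The extremality result of [7] is reproved by solving linear equations (Lemma 2). The proof in [7] uses Størmer's theorem and a nonlinear determinant inequality. We need neither.

Positivity of the family takes one application of Cauchy–Schwarz (Lemma 1). This uses Kossakowski's description of these maps by rotations [8]; see also [9]. The zeros we use were found in [7], and the first-order conditions at a zero are a standard tool, as in [10]. Separating orbit closures by invariant polynomials is a classical idea. These references are given for credit only: the proof below relies on none of them.

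**Notation.** Inner products are linear in the second argument. Let $e_1,e_2,e_3$ be the standard basis of $\mathbb C^3$, with indices taken modulo 3, and put $e_{ij}=e_i\otimes e_j$. We identify a vector $\sum M_{ij}e_{ij}$ with the $3\times3$ matrix $(M_{ij})$.

A *witness* is a Hermitian operator $W$ on $\mathbb C^3\otimes\mathbb C^3$ with $\langle z,Wz\rangle\ge0$ for every product vector $z=x\otimes y$. Positive semidefinite operators count as witnesses. We say that $W$ *vanishes at* $z$ if $\langle z,Wz\rangle=0$. A *local transform* of $W$ is an operator $\mathrm{Ad}_{A\otimes B}W$, where $A,B\in M_3$ may be singular. Local transforms of witnesses are witnesses.

## 2. Witnesses determined by their zeros

For $0<t<1$, put $d=1-t+t^2$. Define a Hermitian operator $H_t$, block diagonal with three blocks of size 1 and three of size 2, by
$$H_te_{ii}=(1-t)^2e_{ii},\qquad H_t=\begin{pmatrix}t^2&-d\\-d&1\end{pmatrix}\ \text{ on the ordered pair }(e_{i,i+1},\,e_{i+1,i}).$$
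Up to a scalar, a partial transposition and an exchange of tensor factors, $H_t$ is the Choi matrix of the Ha–Kye map.

Put $u_i=e_{i,i+1}+t\,e_{i+1,i}$. Let $Z_t$ be the finite set of product vectors of the following two types:

- **(I)** $x\otimes x$, where $x_1^4=x_2^4=x_3^4=1$;
- **(II)** $(e_i+se_{i+1})\otimes(se_i+e_{i+1})=s\,e_{ii}+u_i+s\,e_{i+1,i+1}$, where $s=\pm\sqrt t$ and $i=1,2,3$.

**Lemma 1.** *$H_t$ is a witness and vanishes on $Z_t$.*

*Proof.* Put $O_{ij}=1-\langle e_{ij},H_te_{ij}\rangle/d$. The matrix $O$ is circulant, with first row $(t,\ 1-t,\ t^2-t)/d$. These three numbers sum to $1$, and their pairwise products sum to $0$. Hence $O$ is orthogonal.

Let $R:M_3\to M_3$ apply $O$ to the diagonal of a matrix and leave the other entries unchanged. Then $R$ preserves the Hilbert–Schmidt norm. By Cauchy–Schwarz,
$$
\begin{aligned}
\tfrac1d\langle x\otimes y,H_t(x\otimes y)\rangle
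&=\sum_{i,j}(1-O_{ij})|x_i|^2|y_j|^2-\sum_{i\ne j}\bar x_ix_jy_i\bar y_j\\
&=\|x\|^2\|y\|^2-\langle xx^*,R(yy^*)\rangle_{\rm HS}\ \ge\ 0 .
\end{aligned}
$$
Finally, $\langle z,H_tz\rangle$ equals $3\big((1-t)^2+t^2+1\big)-6d=0$ for $z$ of type (I), and $2t(1-t)^2+2t^2-2td=0$ for $z$ of type (II). ∎

**Lemma 2.** *Every witness $W$ that vanishes on $Z_t$ is a scalar multiple of $H_t$.*

*Proof.* Let $x\otimes y\in Z_t$. The quadratic form of $W$ is positive semidefinite on each of the subspaces $x\otimes\mathbb C^3$ and $\mathbb C^3\otimes y$, and it vanishes at $x\otimes y$. So $M=W(x\otimes y)$ is orthogonal to both subspaces:
$$\sum_i\bar x_iM_{ij}=0\ \text{ for all }j,\qquad \sum_jM_{ij}\bar y_j=0\ \text{ for all }i. \tag{1}$$
These conditions are linear in $W$, and by Lemma 1 they also hold for $H_t$. Hence they hold for the Hermitian operator $K=W-\lambda H_t$, where we choose $\lambda\in\mathbb R$ so that $\langle e_{11},Ke_{11}\rangle=0$. We show that $K=0$.

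*Step 1: vectors of type (I).* The entries of $M(x)=K(x\otimes x)$ are homogeneous quadratic polynomials in $x_1,x_2,x_3$. When all $x_i^4=1$ we have $\bar x_i=1/x_i$, so (1) reads
$$\sum_i M_{ij}(x)/x_i=0,\qquad \sum_jM_{ij}(x)/x_j=0 .$$
After multiplication by $x_1x_2x_3$, the left sides are polynomials of degree at most 3 in each variable. They vanish on a $4\times4\times4$ grid, so they vanish identically.

The first identity now shows that $x_i$ divides $M_{ij}$, and the second that $x_j$ divides $M_{ij}$. Thus $M_{ij}=\mu_{ij}x_ix_j$ for $i\ne j$, with constants $\mu_{ij}$. The second identity then gives $M_{ii}=\mu_{ii}x_i^2$, where
$$\mu_{i1}+\mu_{i2}+\mu_{i3}=0. \tag{2}$$
Comparing coefficients in $K(x\otimes x)=\sum_{i,j}\mu_{ij}x_ix_je_{ij}$, we obtain
$$Ke_{ii}=\mu_{ii}e_{ii},\qquad K(e_{ij}+e_{ji})=\mu_{ij}e_{ij}+\mu_{ji}e_{ji}. \tag{3}$$
By the choice of $\lambda$, we have $\mu_{11}=0$.

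*Step 2: vectors of type (II).* The matrix $N=Ku_1$ has zero diagonal, because $\langle e_{jj},Ku_1\rangle=\langle Ke_{jj},u_1\rangle=0$. Therefore
$$M:=K(se_{11}+u_1+se_{22})=\begin{pmatrix}0&N_{12}&N_{13}\\N_{21}&s\mu_{22}&N_{23}\\N_{31}&N_{32}&0\end{pmatrix}.$$
Conditions (1) say that $(1,s,0)M=0$ and $M(s,1,0)^T=0$, that is,
$$(sN_{21},\ N_{12}+t\mu_{22},\ N_{13}+sN_{23})=0,\qquad (N_{12},\ sN_{21}+s\mu_{22},\ sN_{31}+N_{32})=0 .$$
These hold for both $s=\pm\sqrt t$, so $N=0$ and $\mu_{22}=0$. Repeating the argument twice with the indices shifted cyclically gives $Ku_i=0$ and $\mu_{ii}=0$ for all $i$.

*Step 3: conclusion.* By (3) and then (2),
$$0=\langle Ku_i,\ e_{i,i+1}+e_{i+1,i}\rangle=\mu_{i,i+1}+t\mu_{i+1,i}=\mu_{i,i+1}-t\mu_{i+1,i+2}.$$
Going once round the cycle gives $\mu_{i,i+1}=t^3\mu_{i,i+1}$, so $\mu_{i,i+1}=0$. By (2), all $\mu_{ij}$ vanish. Thus $K$ annihilates the nine vectors
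$$e_{ii},\qquad e_{i,i+1}+e_{i+1,i},\qquad e_{i,i+1}+te_{i+1,i}\qquad(i=1,2,3).$$
They form a basis because $t\neq1$. Hence $K=0$. ∎

## 3. The invariant

Let $\Gamma$ denote transposition of the second tensor factor. For an invertible Hermitian operator $W$, put
$$r(W)=\frac{\det W^\Gamma}{\det W}.$$

**Lemma 3.**

(i) *Passing from $W$ to $\mathrm{Ad}_{A\otimes B}W$ multiplies both $\det W$ and $\det W^\Gamma$ by $|\det A\det B|^6$.*

(ii) *Each $H_t$ is invertible, and $r(H_t)$ takes every positive value as $t$ ranges over $(0,1)$.*

*Proof.* Part (i) follows from $(\mathrm{Ad}_{A\otimes B}W)^\Gamma=\mathrm{Ad}_{A\otimes\bar B}(W^\Gamma)$ and $\det(A\otimes B)=(\det A\det B)^3$.

For (ii), the block form of $H_t$ gives
$$\det H_t=(1-t)^6(t^2-d^2)^3=-(1-t)^{12}(1+t^2)^3\neq0 .$$
The operator $H_t^\Gamma$ multiplies each $e_{i,i+1}$ by $t^2$ and fixes each $e_{i+1,i}$. On the span of $e_{11},e_{22},e_{33}$ it has diagonal entries $(1-t)^2$ and off-diagonal entries $-d$. Its eigenvalues there are $(1-t)^2-2d=-(1+t^2)$, once, and $(1-t)^2+d=2-3t+2t^2$, twice. Hence
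$$r(H_t)=\frac{t^6\,(2-3t+2t^2)^2}{(1-t)^{12}\,(1+t^2)^2}.$$
This continuous function tends to $0$ as $t\to0$ and to $\infty$ as $t\to1$. ∎

## 4. Proof of the theorem

**Proposition.** *For any witnesses $W_1,\dots,W_k$ there are $t\in(0,1)$ and a state $\rho$ such that $\mathrm{Tr}(H_t\rho)<0$, while $\mathrm{Tr}(W\rho)\ge0$ for every local transform $W$ of every $W_j$.*

*Proof.* Consider the homogeneous polynomial
$$p(W)=\det W\prod_{j:\ \det W_j\ne0}\big(\det W^\Gamma-r(W_j)\det W\big).$$
By Lemma 3(i), $p$ vanishes at every local transform of every $W_j$. Indeed, the factor $\det W$ vanishes if $W_j$ is singular, and the factor indexed by $j$ vanishes otherwise. By Lemma 3(ii), we can fix $t$ with $p(H_t)\ne0$.

Put
$$\sigma=\sum_{z\in Z_t}zz^*.$$
This operator is positive definite. For if $v\perp Z_t$, then the witness $vv^*$ is a multiple of the invertible operator $H_t$ by Lemma 2, which forces $v=0$.

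Let $S$ be the compact set of witnesses $W$ with $\|W\|=1$ and $p(W)=0$. It contains no multiple of $H_t$. So, by Lemma 2,
$$\mathrm{Tr}(W\sigma)=\sum_{z\in Z_t}\langle z,Wz\rangle>0\qquad\text{for all }W\in S.$$
By compactness, for sufficiently small $\varepsilon>0$ the operator $\rho=\sigma-\varepsilon I$ is still positive definite and still satisfies $\mathrm{Tr}(W\rho)>0$ for all $W\in S$.

Every nonzero local transform $W$ of a $W_j$ is a positive multiple of an element of $S$, so $\mathrm{Tr}(W\rho)\ge0$. On the other hand, Lemma 1 gives $\mathrm{Tr}(H_t\rho)=-\varepsilon\,\mathrm{Tr}H_t<0$. Dividing $\rho$ by its trace finishes the proof. ∎

It remains to translate from witnesses to maps. Put $\omega=e_{11}+e_{22}+e_{33}$, and let $C_\Phi=(\mathrm{id}\otimes\Phi)(\omega\omega^*)$ be the Choi matrix of a linear map $\Phi$ on $M_3$. The correspondence $\Phi\mapsto C_\Phi$ is a linear bijection, and
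$$\langle x\otimes y,\,C_\Phi(x\otimes y)\rangle=\langle y,\,\Phi(\bar x\bar x^*)\,y\rangle .$$
So $\Phi$ is positive exactly when $C_\Phi$ is a witness.

*Proof of (a).* The Hilbert–Schmidt adjoints $\Phi_j^\dagger$ are positive maps. Apply the Proposition to $W_j=C_{\Phi_j^\dagger}$. The resulting state $\rho$ is entangled, because the witness $H_t$ has nonnegative expectation in every separable state. Every vector $v\in\mathbb C^3\otimes\mathbb C^3$ has the form $(A\otimes I)\omega$ for some $A\in M_3$, and then
$$\big\langle v,\ (\mathrm{id}\otimes\Phi_j)(\mathrm{Ad}_{I\otimes B}\,\rho)\,v\big\rangle=\mathrm{Tr}\big((\mathrm{Ad}_{A\otimes B^*}W_j)\,\rho\big)\ge0 .$$
This proves (a). ∎

*Proof of (b).* Apply the Proposition to $W_j=C_{\Phi_j}$. Since $(I\otimes Y)\omega=(Y^T\otimes I)\omega$, the Choi matrix of $\mathrm{Ad}_X\circ\Phi_j\circ\mathrm{Ad}_Y$ is the local transform $\mathrm{Ad}_{Y^T\otimes X}W_j$. The linear functional $\Psi\mapsto\mathrm{Tr}(C_\Psi\rho)$ is therefore nonnegative on all these maps, and hence on their closed convex hull. It is negative at the positive map whose Choi matrix is $H_t$. ∎

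**Remark.** If the closure in (b) is omitted, then even countably many generators do not suffice, as announced in [4]. Suppose $H_t$ is a finite sum of local transforms of witnesses from a set $\mathcal W$. Every summand vanishes on $Z_t$, so by Lemma 2 some summand is a nonzero multiple of $H_t$. By Lemma 3, $\mathcal W$ contains an invertible $W$ with $r(W)=r(H_t)$. Thus generating all the $H_t$ requires continuum many witnesses.
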